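\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}

\begin{document}
\title[Entanglement versus local gap]{The Sharp Gap Exponent for the R\'enyi Entanglement of Frustration-Free Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider frustration-free spin chains with fixed local dimension, a unique ground state and local gap $\gamma$. For every $\alpha\in(0,1)$, the largest possible R\'enyi entanglement entropy of order $\alpha$ is $\gamma^{-3/4}$, up to logarithmic factors. At high accuracy, the largest Schmidt rank needed to reach an error $\epsilon$ has logarithm $\gamma^{-3/8}\sqrt{\log(1/\epsilon)}$, again up to logarithmic factors. Hence the exponent $1/2$ suggested by the correlation length is incorrect for $\alpha<1$, and the standard criterion for approximate ground state projectors cannot improve the known exponent $3/4$ for the von Neumann entropy.
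\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gapped ground states of spin chains obey an area law \cite{Has}, and the dependence of their entanglement on the gap $\Delta$ governs the cost of describing them near criticality. The problem of finding this dependence was studied by Gottesman and Hastings \cite{GHa}. Up to logarithms, the best general upper bound is $\Delta^{-1}$. This holds for the von Neumann entropy \cite{AKLV} as well as for the R\'enyi entropies of order $\alpha<1$ \cite{Hu}, which are the ones that control matrix product approximations \cite{VC}.

Frustration-free chains are expected to do better. Their correlation length is at most of order $\Delta^{-1/2}$, which led Gosset and Huang \cite{GHu} to suggest the same bound for the entropy. Progress has been made in terms of the \emph{local gap} $\gamma$, the smallest gap of a subchain \cite{AAG1,AAG2}. Recently, Anshu, Balasubramanian, Haferkamp, Harrow and Tan \cite{ABHHT} constructed frustration-free chains with von Neumann entropy of order $\Delta^{-1/2}$, proved the upper bound $\tilde O(\gamma^{-3/4})$, and asked for an area law that matches their example. In the setting of a global gap, Kuwahara \cite{Ku} determined how the Schmidt rank depends on the accuracy when the gap is fixed, and left the dependence on the gap open.

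In this paper we determine the dependence on the local gap for all R\'enyi entropies of order $\alpha\in(0,1)$, and the joint dependence on gap and accuracy for the Schmidt rank. The exponent is $3/4$. Our main contribution is the lower bound. It rests on the observation that a random interface of length $c^2$ relaxes in time $c^4$, during which it moves by $c$. If the interface records the progress of a quantum circuit, then $c$ layers can be executed for the price of one. A single biased clock coordinates many such interfaces while keeping every subchain gapped. The matching upper bound refines the method of \cite{AAG2}, which also underlies the bound in \cite{ABHHT}. We do not determine the exponent for the von Neumann entropy itself.

The paper is organized in the following way.

Section \ref{sec:main} defines the class of chains and states the results.

Section \ref{sec:lower} contains the construction. We first allow a polynomial local dimension, prove a Poincar\'e inequality for every subchain, and then reduce the dimension to a constant.

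In Section \ref{sec:upper} we approximate ground state projections by operators of low Schmidt rank, which gives the upper bound.

The two bounds are compared in Section \ref{sec:match}.

\section{Model and main results}\label{sec:main}

Consider a finite chain whose sites have dimension at most $d$, where $d\ge2$. The bond $x$ joins the sites $x$ and $x+1$ and carries an interaction $0\le h_x\le1$. For an interval $I$ of bonds, let $H_I:=\sum_{x\in I}h_x$ and let $\Pi_I$ be the orthogonal projection onto $\ker H_I$. For $\gamma\in(0,1/2]$ we denote by $\cC(d,\gamma)$ the class of chains for which $H=\sum_xh_x$ has a one-dimensional kernel and
\begin{equation}
H_I\ge\gamma(1-\Pi_I)\quad\text{for every interval }I.
\end{equation}
Let $\psi$ be the normalized ground state and $P:=|\psi\rangle\langle\psi|$. Fix a bond, and let $\lambda_1\ge\lambda_2\ge\dots$ be the squared Schmidt coefficients of $\psi$ across it. We set
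\begin{equation}
S_\alpha:=\frac1{1-\alpha}\log\sum_i\lambda_i^\alpha,
\qquad
R_\epsilon:=\min\Big\{R\ge0:\ \sum_{i>R}\lambda_i\le\epsilon\Big\}.
\end{equation}
The suprema of these quantities over all chains in $\cC(d,\gamma)$ and all bonds are denoted by $S_\alpha(d,\gamma)$ and $R_\epsilon(d,\gamma)$. Throughout, $C$ stands for an absolute constant which may change from line to line.

\begin{thm}\label{thm:main}
There are constants $d_0$ and $C$ such that the following holds for every $d\ge d_0$.
\begin{enumerate}[label=(\roman*)]
\item For every $\alpha\in(0,1)$ and all sufficiently small $\gamma$,
\[
\gamma^{-3/4}\big(\log\tfrac1\gamma\big)^{-C}\le S_\alpha(d,\gamma)\le\gamma^{-3/4}\big(\log\tfrac1\gamma\big)^{C}.
\]
\item Let $\gamma$ be sufficiently small, $\log(1/\epsilon)\ge\gamma^{-3/4}$ and $\Lambda:=\log(\gamma^{-1}\log(1/\epsilon))$. If $\gamma\le\Lambda^{-C}$, then
\[
\Lambda^{-C}\le\frac{\log R_\epsilon(d,\gamma)}{\gamma^{-3/8}\sqrt{\log(1/\epsilon)}}\le\Lambda^{C}.
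\]
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The global gap is at least $\gamma$. Thus no bound $S_\alpha=O(\Delta^{-\beta})$ with $\alpha<1$ and $\beta<3/4$ holds for all frustration-free chains.
\item In our examples the large entanglement has small weight. They give no lower bound of this order for the von Neumann entropy.
\end{enumerate}
\end{remark}

The lower bounds follow from the next theorem.

\begin{thm}\label{thm:lower}
There are constants $d_0$ and $C_0$ with the following property. For all integers $c\ge4$ and $m\ge1$ there are a chain in $\cC\big(d_0,c^{-4}(\log mc)^{-C_0}\big)$, a bond and a probability vector $(\pi_i)$ such that for all $i$
\begin{equation}\label{eq:lower}
\lambda_i\ge e^{-C_0m^2c}\,\pi_i\qquad\text{and}\qquad\pi_i\le2^{-mc^2/5}.
\end{equation}
\end{thm}

The upper bounds follow from an estimate which is valid at every accuracy.

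\begin{thm}\label{thm:upper}
For $\epsilon\le1/e$ and $\Lambda:=1+\log(d\gamma^{-1}\log(1/\epsilon))$ we have
\[
\log R_\epsilon(d,\gamma)\le C\Lambda^8\Big(\gamma^{-3/4}+\gamma^{-3/8}\sqrt{\log(1/\epsilon)}\Big).
\]
\end{thm}

The usual criterion for an area law \cite{ALV} asks for an operator $K$ of operator Schmidt rank $D$ with
\begin{equation}\label{eq:agsp}
KP=PK=P\qquad\text{and}\qquad D\,\|K-P\|^2\le1/2.
\end{equation}
It then bounds the von Neumann entropy by $C\log(2D)$. This route cannot improve the exponent of \cite{ABHHT}.

\begin{cor}\label{cor:agsp}
For all sufficiently small $\gamma$ there are a chain in $\cC(d_0,\gamma)$ and a bond for which \eqref{eq:agsp} implies $\log D\ge\gamma^{-3/4}(\log\frac1\gamma)^{-C}$.
\end{cor}

\section{Constructing the examples}\label{sec:lower}

\subsection{History Hamiltonians}\label{sec:history}

We use the following form of the Feynman--Kitaev construction \cite{KSV} twice. Each site carries a \emph{letter}, that is, a basis state of a finite-dimensional space, and a \emph{data} system. Suppose that we are given:
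\begin{enumerate}[label=(H\arabic*)]
\item A set of \emph{legal} words. A pair of letters at neighboring sites is \emph{allowed} if it occurs there in a legal word. We require that every word all of whose pairs are allowed is legal.
\item For each legal word $a$, a weight $w(a)>0$ and a unitary $V(a)$ on the data.
\item For each site $x$, boundedly many matchings of legal words, whose edges $\{a,a'\}$ are the \emph{moves at $x$}. Such a move changes only letters in $[x-1,x+1]$. Whether $a$ is matched, how it is changed, the ratio $w(a')/w(a)$ and the unitary $V(a')V(a)^*$ depend only on the letters in $[x-2,x+2]$. This unitary acts on the data in the same range.
\item For each site $x$, boundedly many \emph{checks at $x$}. A check consists of a condition on the letters in $[x-2,x+2]$ and a projection $Q$ on the data there.
\end{enumerate}
By (H1), a pattern on an interval extends to a legal word if all its pairs are allowed. Indeed, we may continue it on each side as in a legal word containing its outermost pair.

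Let $g_x$ be the sum of the following projections on $[x-2,x+2]$. The first projects onto the patterns that do not extend to a legal word, and the others vanish on those patterns. For each check we take $Q$ times the indicator of its condition. For each matching we take the projection onto the span of the vectors
\[
\sqrt{w(a')}\,|a\rangle\otimes v-\sqrt{w(a)}\,|a'\rangle\otimes V(a')V(a)^*v .
\]
For an interval $W$ of sites put $G_W:=\sum_{x\in W}g_x$. On a vector $\sum_a\sqrt{w(a)}\,|a\rangle\otimes V(a)f(a)$ supported on legal words, the quadratic form of $G_W$ is
\begin{equation}\label{eq:form}
\cE(f)=\sum_{\text{moves in }W}\frac{w(a)w(a')}{w(a)+w(a')}\|f(a)-f(a')\|^2
+\sum_{\text{checks in }W}\ \sum_aw(a)\|QV(a)f(a)\|^2,
\end{equation}
where the last sum is over the words satisfying the condition of the check. By the \emph{gap} of a nonnegative operator we mean its smallest nonzero eigenvalue, or $\infty$ if there is none.

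\begin{lemma}\label{lem:history}
Suppose that for every $W$ the form \eqref{eq:form} has gap at least $\gamma$ in $\ell^2(w)$, and that its kernel is one-dimensional when $W$ is the whole chain. Grouping the sites in blocks of four and dividing $\sum_xg_x$ by a constant then gives a nearest-neighbor chain with the same unique ground state and local gap at least $\min\{1,\gamma\}/C$.
\end{lemma}

\begin{proof}
Each $g_x$ preserves the set of positions of pairs that are not allowed. If such a pair lies within distance two of $W$, then $G_W\ge1$. Otherwise the pattern within distance two of $W$ extends to a legal word. The letters adjacent to the extension are not changed by moves in $W$, so one extension serves for all patterns connected to the given one. Hence the remaining spectrum of $G_W$ is that of \eqref{eq:form}. Finally, each $g_x$ acts on at most two consecutive blocks. We assign the $g_x$ to bonds between blocks in increasing order, so that intervals of bonds correspond to intervals $W$.
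\end{proof}

\subsection{A driven interface}\label{sec:interface}

The construction combines space-time circuit Hamiltonians \cite{BT,GTV} with weighted clocks \cite{BC,CLN}. As in \cite{Ku}, the Bell pairs sit in a component of small weight which is singled out by a local projection.

Put $\xi:=c^2$ and $n:=2m\xi+2(m+1)c$. We divide $[0,n]$ into $m+1$ \emph{zones} of length $2c$, alternating with $m$ \emph{segments} of length $2\xi$. The endpoints of a zone belong to it, and the interior sites of the segments are called \emph{free}. A \emph{profile} is a function $\eta:\{0,\dots,n\}\to\mathbb Z$ with $\eta(x)\equiv x\pmod 2$ and $|\eta(x+1)-\eta(x)|=1$. A \emph{flip} raises a local minimum by $2$. For even $h$, a zone is \emph{flat at level $h$} if $\eta\in\{h,h+1\}$ on it.

\subsubsection*{The schedule}
The heights in the zones are prescribed functions of a time $s\in\{0,\dots,T\}$. They are changed by a head with position $y_s$. In one step the head moves to a neighboring site, idles, or flips the site on which it stands. Initially $y_0=0$ and all zones are flat at level $0$.

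The head first walks to $n$ and back. It then performs $\lceil n/c\rceil$ \emph{rounds}. In a round it raises the zones, from left to right, from their common level $h$ to $h+2c$, and returns to $0$. A zone $[u,u+2c]$ is raised in two \emph{episodes}. The target of the first is the ramp $\eta(u+j)=h+2c-j$, and the target of the second is the flat profile at level $h+2c$.

An episode consists of a tour, $2c$ sweeps and another tour. In a \emph{tour}, the head walks to the far end of each segment adjacent to the zone and returns. In the \emph{sweep} $k=h,\dots,h+2c-1$, it crosses the zone and walks back. On the way out it pauses for one step at each site, and flips the site if its height equals $k$ and is below the target. The neighbors of such a site within the zone have height $k+1$, since a neighbor of height $k-1$ would have been flipped in the previous sweep.

A flip of an endpoint of a segment is called a \emph{port step}. We will use the following facts.
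\begin{enumerate}[label=(S\arabic*)]
\item An episode lasts between $\xi$ and $C\xi$ steps. It has at most $c$ port steps, all at the same site.
\item At any time, the two ends of each segment have equal heights, except for at most one segment, where they differ by at most $2c$.
\item $T\le Cn^2/c$.
\end{enumerate}

\subsubsection*{Words and moves}
A configuration is a pair $(s,\eta)$ in which the profile $\eta$ agrees with the schedule at time $s$ on all zones. A step \emph{involves} the positions of the head before and after it. The letter at $x$ is $(\tau_x(s),\eta(x))$, where $\tau_x(s)$ is the last time up to $s$ at which a step involving $x$ ended, or $0$ if there is none. The legal words are those of the configurations.

To verify (H1), note that $\tau_x$ tells whether the head is to the left of $x$, at $x$, or to the right of $x$. In the second case it determines $s$. In the first case it determines $\tau_{x+1}$, and in the third case $\tau_{x-1}$. A word with only allowed pairs therefore has exactly one head, and all its $\tau_x$ belong to the time shown there. The height of a zone site $x$ is a function of $\tau_x$, and the remaining conditions on $\eta$ concern neighboring sites. So the word is legal.

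The moves at a free site include the flips of that site at fixed $s$. The step from $s$ to $s+1$ is a move at $y_s$. For a port step, this move is available exactly when the adjacent free site is higher than the endpoint. Sorting the steps by the parity of $s$ gives matchings. The weights are
\begin{equation}
w(s,\eta)=w_s:=\mu_se^{-s/\xi},\qquad
\mu_s:=\begin{cases}c&\text{if a port step begins or ends at time }s,\\1&\text{otherwise.}\end{cases}
\end{equation}

\subsubsection*{Data and checks}
Each site carries one data qubit. For $k\equiv x\pmod2$ we define a gate $U_{x,k}$ on the qubits $x$ and $x+1$. Let $q:=4\lfloor n/20\rfloor\ge mc^2/5$. For $k=2\xi$ and $x=2q,2q+2,\dots,4q-2$, the gate maps $|00\rangle$ to a Bell pair. For $2\xi<k\le2\xi+q$ and $x<n$, it is the swap. All other gates are the identity. The swaps carry the pair created at $(x,x+1)$ to $(x-q,x+1+q)$. Thus the complete circuit, applied to $|0\dots0\rangle$, creates $q$ Bell pairs across the cut between $3q-1$ and $3q$. This cut separates two blocks of four sites.

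Let $V(s,\eta)$ be the product of all $U_{x,k}$ with $k<\eta(x)$, in which larger $k$ act later. If $x$ is a local minimum of height $k$, then all gates at $x\pm1$ in this product have index less than $k$. A flip at $x$ therefore multiplies $V$ from the left by $U_{x,k}$, which proves (H3).

The check at $x$ has the condition $s\le x$, equivalently $\tau_x\le x$, and the projection $|1\rangle\langle1|$ on the qubit $x$. For $s\le n$ we have $\eta\le\xi$, and hence $V=1$. For $s=T$ we have $\eta\ge2n-\xi>2\xi+q$, so that $V$ is the complete circuit.

\subsection{Estimating the local gap}

Fix an interval $W$. Since $V=1$ whenever a check applies, the form \eqref{eq:form} is a direct sum over the data strings $z\in\{0,1\}^{n+1}$ and over the connected components $\cK$ of the graph of moves in $W$. We fix $z$ and $\cK$ and consider functions $f:\cK\to\mathbb C$.

The times occurring in $\cK$ form an interval $\cT=[s_0,s_1]$. Let $\cK_s$ be the set of profiles occurring at time $s$. The free sites in $W$ form runs, and flips connect any two lattice paths with the same endpoints. Hence $\cK_s$ is a product, over the runs, of \emph{slices} $\{\sigma\in\{0,1\}^L:\sum_i\sigma_i=N\}$ with $L\le2\xi$. Here $\sigma$ lists the increments of $\eta$, and a flip exchanges two neighboring entries.

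Let $Z_s:=|\cK_s|$ and let $F_s$ be the mean of $f$ over $\cK_s$. Let $A_s$ be the sum of $|f(a)-f(a')|^2$ over the free flips at time $s$, and $B_s$ the same sum over the moves from $s$ to $s+1$. Then
\begin{equation}\label{eq:AB}
\sum_sw_sA_s+\sum_s\min\{w_s,w_{s+1}\}B_s\le2\cE(f).
\end{equation}
The exclusion process on a path with $L$ vertices has gap $2-2\cos(\pi/L)$ on every nontrivial slice \cite{CLR}. This gives
\begin{equation}\label{eq:slice}
\sum_{\eta\in\cK_s}|f(s,\eta)-F_s|^2\le C\xi^2A_s .
\end{equation}
It remains to control the means. Put $r_s:=c$ if the step from $s$ to $s+1$ is a port step, and $r_s:=1$ otherwise. The next lemma is a moving particle argument, as in \cite{Qu}.

\begin{lemma}\label{lem:gradient}
We have
\[
\sum_{s_0\le s<s_1}e^{-s/\xi}\,\frac{\min\{Z_s,Z_{s+1}\}}{r_s}\,|F_{s+1}-F_s|^2\le C\cE(f).
\]
\end{lemma}

\begin{proof}
A step which is not a port step maps $\cK_s$ bijectively onto $\cK_{s+1}$. Thus $Z_s|F_{s+1}-F_s|^2\le B_s$.

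For a port step, read the increments of the adjacent run starting from the flipped site, writing $1$ for an ascent. If the adjacent free site is outside $W$, we take the single increment leading to it. The step changes the first entry from $1$ to $0$. So the strings have some length $L\le2\xi$, with $N\ge1$ ones at time $s$ and $N-1$ ones at time $s+1$. We suppress the other runs, which are averaged over and remain unchanged.

Let $u\in\{0,1\}^{L-1}$ be uniform among the strings with $N-1$ ones, and let $i$ be independent and uniform in $\{1,\dots,L\}$. Write $u^{b,j}$ for the string obtained by inserting $b$ at position $j$. Then $u^{1,i}$ and $u^{0,i}$ are uniform on their slices, so
\[
F_s-F_{s+1}=\mathbb E\big[f(s,u^{1,i})-f(s+1,u^{0,i})\big].
\]
Both strings lie on the path $u^{1,L},\dots,u^{1,1},u^{0,1},\dots,u^{0,L}$. Its nontrivial steps are moves, and each such move determines $u$ and its place on the path. By the Cauchy--Schwarz inequality,
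\[
Y\,|F_{s+1}-F_s|^2\le2L\,(A_s+B_s+A_{s+1}),
\]
where $Y$ counts the choices of $u$ and of the other runs. We have
\[
Y=\frac NLZ_s=\frac{L-N+1}LZ_{s+1}\ge\frac12\min\{Z_s,Z_{s+1}\}.
\]
Since $L/r_s\le2c$ and $\mu_s=\mu_{s+1}=c$, the lemma follows from \eqref{eq:AB}.
\end{proof}

\begin{prop}\label{prop:gap}
For every $W$, the form \eqref{eq:form} has gap at least $1/(Cc^4)$.
\end{prop}

\begin{proof}
By (S1) and $c^2=\xi$,
\begin{equation}\label{eq:window}
\sum_s(\mu_s+r_s)\le C\xi\quad\text{over any }\xi\text{ consecutive times.}
\end{equation}
We claim that for some $s_*\in\cT$
\begin{equation}\label{eq:means}
\sum_{s\in\cT}w_sZ_s|F_s-F_{s_*}|^2\le C\xi^2\cE(f).
\end{equation}

\emph{First case:} for every port step in $\cT$, all free sites of its segment lie in $W$. Then only segments whose free sites all lie in $W$ can contribute time-dependent factors to $Z_s$. By (S2) and
\[
\binom{2\xi}{\xi-c}\Big/\binom{2\xi}{\xi}\ge(1-2/c)^c\ge\frac1{16},
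\]
the numbers $Z_s$ agree up to a factor $16$. We take $s_*=s_0$. The Cauchy--Schwarz inequality and \eqref{eq:window} give
\[
|F_s-F_{s_0}|^2\le C\xi\,e^{s/(2\xi)}\sum_{s_0\le t<s}e^{-t/(2\xi)}\frac{|F_{t+1}-F_t|^2}{r_t},
\qquad
\sum_{s>t}\mu_se^{-s/(2\xi)}\le C\xi\,e^{-t/(2\xi)}.
\]
Multiplying the first inequality by $w_sZ_s$, summing over $s$ and applying Lemma \ref{lem:gradient} proves \eqref{eq:means}.

\emph{Second case:} some port step in $\cT$ belongs to a segment with a free site outside $W$. Both tours of its episode then contain a step that is not a move in $W$. Hence $\cT$ lies within this episode. Therefore $e^{-s/\xi}$ varies by a bounded factor on $\cT$, and $\sum_{s\in\cT}(\mu_s+r_s)\le C\xi$. Moreover, $Z_s$ is a constant times $\binom L{N_s}$ with $N_s$ monotone in $s$, so it is unimodal. Let $s_*$ maximize $Z_s$. As $Z_t\ge Z_s$ for all $t$ between $s$ and $s_*$,
\[
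Z_s|F_s-F_{s_*}|^2\le C\xi\sum_{s_0\le t<s_1}\frac{\min\{Z_t,Z_{t+1}\}}{r_t}|F_{t+1}-F_t|^2 .
\]
Summing against $w_s$ proves \eqref{eq:means} again.

By \eqref{eq:AB}, \eqref{eq:slice} and \eqref{eq:means}, we have $\|f-F_{s_*}\|_{\ell^2(w)}^2\le C\xi^2\cE(f)$. If no check contributes on $\cK$, constants have zero energy and we are done. Otherwise there is an $x\in W$ with $z_x=1$ and $s_0\le x$. Then $\cT$ is not contained in an episode, so we are in the first case. The check gives $w_{s_0}Z_{s_0}|F_{s_0}|^2\le\cE(f)$, while \eqref{eq:window} gives
\begin{equation}\label{eq:mass}
\sum_{s\in\cT}w_sZ_s\le C\xi\,w_{s_0}Z_{s_0}.
\end{equation}
Hence $\|f\|^2_{\ell^2(w)}\le C\xi^2\cE(f)$.
\end{proof}

If $W$ is the whole chain, then every port step is available for some profile, by (S2). So there is a single component, and every $z\ne0$ is penalized at $s=0$. The unique ground state is proportional to
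\[
\sum_{(s,\eta)}\sqrt{w_s}\,|s,\eta\rangle\otimes V(s,\eta)|0\dots0\rangle .
\]
By \eqref{eq:mass} and (S3), the event $s=T$ has probability at least $e^{-T/\xi}/(C\xi)\ge e^{-Cm^2c}$. The projection onto this event acts on one site, and so does not increase any Schmidt coefficient. The projected state contains $q$ Bell pairs as a tensor factor. This proves \eqref{eq:lower} for a chain with local gap $1/(Cc^4)$ and local dimension at most $n^C$.

\subsection{Reducing the local dimension and proof of Theorem \ref{thm:lower}}

Let $\nu\ge2$. We call a chain \emph{$\nu$-computable} if its sites are registers of at most $\nu$ qubits and, for each bond $j$, there is a circuit on the registers $j$ and $j+1$ whose output qubit reads $1$ with probability $\langle h_j\rangle$ in every input state. The circuit may use $\nu$ ancillas and $\nu$ two-qubit gates. The gates are taken from a set of bounded cardinality, which may depend on the chain.

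\begin{lemma}\label{lem:computable}
The chain of Section \ref{sec:interface} is $(\log n)^C$-computable.
\end{lemma}

\begin{proof}
We write the letters in binary and count unused strings as illegal. The schedule consists of boundedly many nested loops. Thus $y_s$, $\tau_x(s)$, $\mu_s$ and the zone heights are computable by integer arithmetic in time polynomial in $\log n$. Since $\tau_x(s)$ and the zone heights are monotone in $s$, binary search decides whether a pattern of five letters extends to a legal word. The partner of a pattern in a matching is computable as well.

Each interaction is an average of boundedly many projections. We make their number a power of two by adding zeros, and select one with Hadamard gates. A diagonal projection is measured by a reversible computation. For a matching, we reversibly replace a matched pattern by a label of its edge and one bit specifying the endpoint. Controlled on these, we undo the gate $U_{x,k}$, if any. What remains is a rank-one projection on that bit, determined by the weight ratio. This ratio is one of $1$, $e^{-1/\xi}$ and $c^{\pm1}e^{-1/\xi}$, so boundedly many different gates suffice.
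\end{proof}

The next lemma uses a sweeping head and a moving program, as in \cite{AGIK,NW}. The point is that the gap of every subchain is preserved.

\begin{lemma}\label{lem:reduce}
There is a constant $d_0$ with the following property. For every $\nu$-computable chain in $\cC(2^\nu,\gamma)$ and every bond, there are a chain in $\cC(d_0,\gamma\nu^{-C})$ and a bond whose squared Schmidt coefficients satisfy $\lambda_i'\ge\lambda_i/2$.
\end{lemma}

\begin{proof}
\emph{Construction.} We place the qubits of register $j$ on distinct sites of a cell of $M$ sites, where $M=O(\nu^3)$ is a multiple of four. \emph{Machine} $j$ occupies the cells $j$ and $j+1$, whose sites we number $1,\dots,N$ with $N=2M$. It has a clock track and private data: its ancillas, a track of program symbols, and a track along which the head carries one qubit by swaps. Each site belongs to at most two machines.

The clock runs through a list of words indexed by $t_j\in\{0,\dots,T'\}$, where $T'\le CM^2$. The list starts with the \emph{prelude}
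\[
\mathtt a^{i-1}\mathtt A\,\mathtt e^{N-i}\quad(i=1,\dots,N),\qquad
\mathtt a^{i-1}\mathtt B\,\mathtt r^{N-i}\quad(i=N,\dots,1).
\]
It continues with the \emph{passes} $k=1,\dots,N$, given by
\[
\mathtt l^{i-1}\mathtt R\,\mathtt r^{N-i}\quad(i=1,\dots,N),\qquad
\mathtt l^{i-1}\mathtt L\,\mathtt r^{N-i}\quad(i=N,\dots,1),
\]
where the last pass has no return trip. Capital letters denote the head. Pass $k$ starts with marks on the first $k$ sites, and site $k+1$ is marked when $\mathtt L$ steps from $k+1$ to $k$. These words are characterized by nearest-neighbor rules: they have one of the four shapes, the marks form a prefix which is empty exactly in the prelude, and $\mathtt L$ is never on the last marked site. Each step is a move at the site where the head starts it.

The prelude does not act on the data. On an outward trip the head only carries its qubit. On a return trip it exchanges this qubit in turn with every register qubit and ancilla, which shifts all these qubits cyclically. It also shifts the program cyclically. At site $1$ it applies the gate named by the program symbol there to two qubits adjacent in the cycle. These nearest-neighbor unitaries are the same in every pass. With the identity and the swap among the instructions, $O(\nu^3)$ passes execute the circuit for $h_j$ and leave its output in the carried qubit.

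When $\mathtt A$ is at site $i$, a check penalizes wrong initial values of the private data at $i$. When $t_j=T'$, a final check at site $N$ penalizes the output $1$. We call $t=(t_j)$ legal if
\begin{equation}\label{eq:lock}
t_{j-1}<M\quad\text{or}\quad t_j=0\qquad\text{for all }j.
\end{equation}
This is a condition on the letters at the first site of cell $j$. It ensures that of two neighboring machines at most one has acted on the data. Let $V(t)$ be the product of the partial computations. With $w(t):=(10T')^{-|\{j:\,t_j\ne0\}|}$, the conditions (H1)--(H4) hold.

\emph{The clocks.} Fix an interval $W$ and a component $\cK$, and let $\cT_j$ be the interval of values of $t_j$ in $\cK$. Lowering a clock preserves \eqref{eq:lock}. Hence $\cK$ is the set of legal elements of $\prod_j\cT_j$.

We use the Poincar\'e inequality under Dobrushin's condition \cite{Wu}. Let $c_{jk}$ be the largest change, in total variation, of the conditional law of coordinate $j$ when only coordinate $k$ is changed. If $(c_{jk})$ has spectral radius $r<1$, then $(1-r)\operatorname{Var}f\le\sum_j\mathbb E\operatorname{Var}_jf$.

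Consider the measure proportional to $w$ on $\cK$. If $0\in\cT_j$, every conditional law of $t_j$ gives mass at least $9/10$ to $0$, so $c_{j,j\pm1}\le1/10$. If $0\notin\cT_j$, then only $c_{j,j+1}\le1$ can be nonzero, and only if $0\in\cT_{j+1}$. Testing against the vector with entries $1$ in the first case and $2$ in the second shows $r\le1/2$. Each conditional law lives on a path of length at most $T'$, with weight ratios at most $10T'$. Writing $\bar f$ for the mean, we obtain
\begin{equation}\label{eq:clocks}
\|f-\bar f\|^2_{\ell^2(w)}\le M^C\cE(f).
\end{equation}

\emph{The checks.} Call a check \emph{possible} if it lies in $W$ and its condition $t_j=t_*$ holds somewhere in $\cK$. Under this condition $\tilde Q:=V(t)^*QV(t)$ does not depend on the other clocks. From any element of $\cK$ we can reach the condition by lowering $t_{j\pm1}$ to their minimal values and then moving $t_j$ to $t_*$. The lengths of these paths, the weight ratios along them and the number of paths through any configuration are at most $M^C$. So $\|\tilde Qf\|^2_{\ell^2(w)}$ is at most $M^C$ times the energy of the machines $j-1$, $j$ and $j+1$. Let $\tilde H$ be the sum of the $\tilde Q$ over all possible checks. Then
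\[
\|f-\bar f\|^2_{\ell^2(w)}+\langle f,\tilde Hf\rangle_{\ell^2(w)}\le M^C\cE(f).
\]
Both sides vanish exactly on the constants in $\ker\tilde H$, and the two operators on the left commute. It thus suffices to bound the gap of $\tilde H$.

Suppose the final check $\tilde Q_j$ of machine $j$ is possible. If $\cT_j$ does not meet the prelude, then neither its initial checks nor the final checks of its neighbors are possible. So no other term of $\tilde H$ acts on the tensor factors of $\tilde Q_j$.

If $\cT_j$ meets the prelude, it contains a complete pass. Then the whole machine lies in $W$ and all its checks are possible. Let $a_j$ be the projection onto wrong initial values of its private data. The sum of its initial checks lies between $a_j$ and $Na_j$. Since $(1-a_j)\tilde Q_j(1-a_j)=h_j(1-a_j)$, we have
\[
\tilde Q_j\le2h_j+2a_j,\qquad h_j\le2\tilde Q_j+3a_j .
\]
Therefore $\tilde H$ is comparable, up to a factor $CM$, to a sum of some of the $h_j$ and of commuting projections on other tensor factors. A set of bonds splits into intervals acting on disjoint sites, so this sum has gap at least $\gamma$.

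\emph{The ground state.} For the whole chain all checks are possible, and $\ker\tilde H$ is spanned by $\psi$ tensored with the initial private data. Lemma \ref{lem:history} now gives a chain in $\cC(d_0,\gamma\nu^{-C})$. Cut it between the cells $j$ and $j+1$. The event $t_j=0$ is visible at one site and has probability at least $9/10$. Given this event, the clocks on the two sides are independent, and the state arises from $\psi$ by an isometry on each side. Hence $\lambda_i'\ge\lambda_i/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Lemmas \ref{lem:computable} and \ref{lem:reduce} to the chain provided by Lemma \ref{lem:history} and Proposition \ref{prop:gap}, and note that $\log n\le C\log mc$.
\end{proof}

\section{Estimating the Schmidt rank}\label{sec:upper}

In this section we fix a chain in $\cC(d,\gamma)$. We follow the recursive scheme of \cite{AAG2}, which builds on Sherstov's robust polynomials \cite{She}, and the rank estimate of \cite{AKLV}. We keep track of all accuracies simultaneously. Two standard facts are needed.

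First, for $\beta\in(0,1)$ and an integer $j\ge0$, a rescaled Chebyshev polynomial $p$ of degree $j$ satisfies \cite[Lemma 4.1]{AKLV}
\begin{equation}\label{eq:cheb}
p(0)=1,\qquad|p|\le2e^{-2j\sqrt\beta}\quad\text{on }[\beta,1].
\end{equation}
Second, overlapping intervals satisfy
\begin{equation}\label{eq:merge}
\|\Pi_I\Pi_J-\Pi_{I\cup J}\|\le4e^{-|I\cap J|\sqrt\gamma/3}.
\end{equation}
We recall the proof in the appendix.

\subsection{Admissible polynomials}

Let $Q(z)$ be a polynomial in commuting variables $(z_x)_{x\in I}$ whose coefficients are operators on the sites of $I$. Let $r_{x,j}$ be the largest operator Schmidt rank across the bond $x$ of the coefficient of $z_x^j$, as the other variables range over $\mathbb C$. We call $Q$ \emph{admissible on $I$} if
\begin{equation}\label{eq:adm}
\sum_j2^{-j}r_{x,j}\le1\quad\text{for every bond }x.
\end{equation}
For $x\notin I$ this is automatic. Products of admissible polynomials are admissible. A linear combination of $N$ of them becomes admissible after multiplication by $\prod_{x\in I}z_x^{\lceil\log_2N\rceil}$. This leaves the value at $z=\mathbf 1$ unchanged and raises the total degree by $|I|\lceil\log_2N\rceil$.

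For an integer $k\ge1$, let $D(I,k)$ be the least total degree of an admissible $Q$ on $I$ with
\[
Q(\mathbf 1)\Pi_I=\Pi_IQ(\mathbf 1)=\Pi_I,\qquad\|Q(\mathbf 1)-\Pi_I\|\le e^{-k}.
\]

\begin{lemma}\label{lem:base}
We have $D(I,k)\le Ck\log(d|I|/\gamma)\big(\sqrt{|I|/\gamma}+|I|\big)$.
\end{lemma}

\begin{proof}
By taking powers, it suffices to treat $k=1$. Take $p$ from \eqref{eq:cheb} with $\beta=\gamma/|I|$ and $j=\lceil\beta^{-1/2}\rceil$. Let $b:=\lceil\log_2(2d^2(j+1)^2)\rceil$ and
\[
Q(z):=p\Big(|I|^{-1}\sum_{x\in I}z_x^bh_x\Big)\prod_{x\in I}z_x^b .
\]
The operator $Q(\mathbf 1)$ has the required properties, and $Q$ has degree at most $b(j+|I|)$. Across the bond $x$, the sum in the argument is $X+Y+z_x^bh_x$, with $X$ acting on the left and $Y$ on the right. The coefficient of $z_x^{b(i+1)}$ is a linear combination of at most $(j+1)^{2i+2}$ products $X^{a_0}Y^{b_0}h_x\cdots h_xX^{a_i}Y^{b_i}$. Each has rank at most $d^{2i}$. The choice of $b$ now gives \eqref{eq:adm}.
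\end{proof}

\begin{prop}\label{prop:degree}
With $\Lambda:=10+\log(d|I|/\gamma)$, we have
\[
D(I,k)\le C\Lambda^4\big(|I|\gamma^{-1/4}+k\gamma^{-3/4}\big).
\]
\end{prop}

\begin{proof}
Let $\theta:=1/\Lambda$ and $\ell_*:=C_1\Lambda^3\gamma^{-1/2}$, with a large constant $C_1$. Starting from $I$, we cover every interval $J$ of length $\ell>\ell_*$ by two subintervals $J_1,J_2$ of length $\lceil(1+\theta)\ell/2\rceil\le(1+2\theta)\ell/2$. This stops after at most $3\Lambda$ generations. By Lemma \ref{lem:base}, the final intervals satisfy $D(\cdot,k)\le B_0k$ with $B_0:=C_2\Lambda^4\gamma^{-3/4}$. We choose $C_2$, depending on $C_1$, so that also $B_0\ge\Lambda\ell_*$.

Suppose that $D(J_i,k)\le a+Bk$ for $i=1,2$ and all $k$, with corresponding polynomials $Q_{i,k}$. The overlap has length at least $\theta\ell$, so \eqref{eq:merge} gives
\[
\|\Pi_{J_1}\Pi_{J_2}-\Pi_J\|\le e^{-\kappa},\qquad\kappa:=\theta\ell\sqrt\gamma/6 .
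\]
Given $k$, put $t:=\lceil(k+1)/\kappa\rceil$. Then $(\Pi_{J_1}\Pi_{J_2})^t$ is within $e^{-k-1}$ of $\Pi_J$.

Set $E_{i,0}:=Q_{i,0}:=1$ and $E_{i,j}:=Q_{i,j}-Q_{i,j-1}$. Then $\Pi_{J_i}=\sum_{j\ge0}E_{i,j}(\mathbf 1)$ and $\|E_{i,j}(\mathbf 1)\|\le4e^{-j}$. We insert these series for the $2t$ projections and keep the terms whose indices sum to at most
\[
k':=\frac{k+1+2t\log(8\Lambda)}{1-\theta}.
\]
The discarded terms have total norm at most $e^{-(1-\theta)k'}(\sum_j4e^{-\theta j})^{2t}\le e^{-k-1}$. At $z=\mathbf 1$, all retained terms except the identity annihilate $\Pi_J$ from both sides. Their sum is a linear combination of at most
\[
2^{2t}\binom{\lfloor k'\rfloor+2t}{2t}\le\big(2e(1+\kappa+2\log(8\Lambda))\big)^{2t}\le e^{C\Lambda t}
\]
admissible polynomials, each of degree at most $2ta+Bk'$. Hence $D(J,k)\le2ta+Bk'+C\Lambda t\ell$. Since $t\le1+2k/\kappa$, we obtain $D(J,k)\le a'+B'k$ with
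\begin{equation}\label{eq:rec}
a':=2a+C\Lambda(B+\ell),\qquad B':=\frac B{1-\theta}+\frac{2a'}\kappa .
\end{equation}
Here $C$ does not depend on $C_1$ or $C_2$.

We iterate \eqref{eq:rec} from $(a,B)=(0,B_0)$ and claim that $B\le B_*:=2e^4B_0$ throughout. As long as this holds, the geometric growth of the lengths and $(1+2\theta)^{3\Lambda}\le e^6$ give
\[
a'/\ell\le C(\Lambda B_*/\ell_*+\Lambda^2)\le C\Lambda B_*/\ell_* .
\]
Thus $2a'/\kappa\le CB_*/(C_1\Lambda)$ in each generation. Since $(1-\theta)^{-3\Lambda}\le e^4$, it follows that $B'\le e^4(B_0+CB_*/C_1)\le B_*$ if $C_1$ is large. This proves the claim, and the last generation gives the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{lemma}\label{lem:K}
For every real $k\ge\gamma^{-3/4}$ there is an operator $K_k$ with $K_kP=PK_k=P$ and $\|K_k-P\|\le e^{-k}$, whose Schmidt rank $D_k$ across the given bond satisfies
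\[
\log D_k\le C\log^4(dk/\gamma)\,\gamma^{-3/8}\sqrt k .
\]
\end{lemma}

\begin{proof}
Let the given bond be $0$. We may lengthen the chain by adding sites that are pinned to a pure state by on-site projections. Put $L:=\lceil14\gamma^{-3/8}\sqrt k\,\rceil\ge14\gamma^{-1/2}$ and $I:=[-2L,2L]$. Let $I_-$ and $I_+$ consist of all bonds $x<-L$ and $x>L$, respectively. Take $Q$ from Proposition \ref{prop:degree} with accuracy $e^{-\lceil L\sqrt\gamma\rceil}$. Two applications of \eqref{eq:merge} give
\[
\|\Pi_{I_-}Q(\mathbf 1)\Pi_{I_+}-P\|\le9e^{-L\sqrt\gamma/3}\le e^{-L\sqrt\gamma/6}.
\]
Let $t:=\lceil6k/(L\sqrt\gamma)\rceil$, $K(z):=(\Pi_{I_-}Q(z)\Pi_{I_+})^t$ and $K_k:=K(\mathbf 1)$. Only the rank remains to be estimated.

The polynomial $K$ satisfies \eqref{eq:adm} for $|x|\le L$. Its degree $\delta$ is at most
\[
C\log^4(dk/\gamma)\,tL\gamma^{-1/4}\le C\log^4(dk/\gamma)\,L^2,
\]
and it has at most $N:=(\delta+1)^{4L+1}$ monomials. In each monomial, some $z_x$ with $|x|\le L$ has exponent $j\le\delta/L$. By interpolation, the coefficient of this monomial is a linear combination of at most $N$ values of the coefficient of $z_x^j$. Its rank is therefore at most $N2^j$ across $x$, and at most $d^{2L}N2^j$ across $0$. So $D_k\le d^{2L}N^22^{\delta/L}$.
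\end{proof}

Let $\varphi$ be a product unit vector with $\langle\psi,\varphi\rangle=\sqrt{\lambda_1}$. Suppose that $K$ has Schmidt rank $D$ and $KP=PK=P$. As in \cite{ALV}, we have $\sqrt{\lambda_1}=\langle\psi,K\varphi\rangle\le\sqrt{\lambda_1D}\,\|K\varphi\|$, and hence
\begin{equation}\label{eq:boot}
\lambda_1\ge D^{-1}-\|K-P\|^2 .
\end{equation}
Moreover, $K\varphi/\sqrt{\lambda_1}$ has Schmidt rank at most $D$ and approximates $\psi$, so that
\begin{equation}\label{eq:approx}
R_\epsilon\le D\quad\text{whenever}\quad\|K-P\|^2\le\epsilon\lambda_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $k_0:=C\log^8(d/\gamma)\,\gamma^{-3/4}$ with $C$ large, Lemma \ref{lem:K} gives $D_{k_0}\le e^{k_0}$. By \eqref{eq:boot}, $\lambda_1\ge e^{-2k_0}$. Now \eqref{eq:approx} yields $R_\epsilon\le D_k$ for $k=k_0+\log(1/\epsilon)$, which is the assertion.
\end{proof}

\section{Matching the bounds}\label{sec:match}

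For the chains of Theorem \ref{thm:lower}, the inequalities \eqref{eq:lower} imply
\begin{align}
S_\alpha&\ge\frac{\log2}5\,mc^2-\frac{\alpha}{1-\alpha}\,C_0m^2c,\label{eq:Slow}\\
R_\epsilon&\ge2^{mc^2/5-1}\qquad\text{for }\epsilon\le\tfrac12e^{-C_0m^2c}.\label{eq:Rlow}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Choose
\begin{equation}\label{eq:choice}
c:=\Big\lfloor\gamma^{-1/4}\big(\log\tfrac1\gamma\big)^{-C_0/4}\Big\rfloor,\qquad
m:=\Big\lfloor c\,\min\Big\{1,\frac{1-\alpha}{20C_0\alpha}\Big\}\Big\rfloor .
\end{equation}
For small $\gamma$ we have $c\ge4$, $m\ge1$ and $mc\le1/\gamma$. The chain therefore belongs to $\cC(d_0,\gamma)$, and \eqref{eq:Slow} gives $S_\alpha\ge mc^2/20$. This is the lower bound.

For the upper bound, the indices $R_{e^{-j}}<i\le R_{e^{-j-1}}$ carry total weight at most $e^{-j}$. Hence
\[
\sum_i\lambda_i^\alpha\le\sum_{j\ge0}R_{e^{-j-1}}\,e^{-\alpha j}.
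\]
Let $j_0:=\gamma^{-3/4}(\log\frac1\gamma)^{17}$ and let $\gamma$ be small, depending on $d$ and $\alpha$. By Theorem \ref{thm:upper}, $\log R_{e^{-j-1}}$ is at most $\alpha j/2$ for $j\ge j_0$. By monotonicity it is at most $j_0$ for $j\le j_0$. Thus $S_\alpha\le2j_0/(1-\alpha)$ for small $\gamma$.

(ii) The upper bound is contained in Theorem \ref{thm:upper}. For the lower bound, choose
\[
c:=\big\lfloor(\gamma\Lambda^{C_0})^{-1/4}\big\rfloor,\qquad
m:=\Big\lfloor\sqrt{\log(1/\epsilon)/(2C_0c)}\Big\rfloor .
\]
By the hypotheses, $c$ is large and $\log(1/\epsilon)\ge c^3$. So $m\ge1$ and $\log mc\le\Lambda$, and the chain belongs to $\cC(d_0,\gamma)$. Since $e^{-C_0m^2c}\ge\sqrt\epsilon\ge2\epsilon$, inequality \eqref{eq:Rlow} gives $\log R_\epsilon\ge c^{3/2}\sqrt{\log(1/\epsilon)}/C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:agsp}]
Use \eqref{eq:choice} with $\alpha=1/2$. If $K$ satisfies \eqref{eq:agsp}, then $\lambda_1\ge1/(2D)$ by \eqref{eq:boot}. Applying \eqref{eq:approx} to $K^t$ with $t=1+\lceil\log(1/\epsilon)/\log(2D)\rceil$ gives $R_\epsilon\le D^2/\epsilon$. For $\epsilon=\frac12e^{-C_0m^2c}$, comparison with \eqref{eq:Rlow} yields $2\log(2D)\ge mc^2/20$.
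\end{proof}

\appendix
\section{The merging estimate}

We prove \eqref{eq:merge} by the argument of \cite{GHu,AAV,AAG2}. We may assume $I=[a,b]$ and $J=[a',b']$ with $a\le a'\le b\le b'$. Put $s:=b-a'+1$. Let $E$ and $O$ be the products of the projections $\Pi_{\{x\}}$ over the even and the odd bonds of $I\cup J$, respectively.

Each of these projections fails to commute with at most two others, and $\sum_x(1-\Pi_{\{x\}})\ge H_{I\cup J}$. In this situation the detectability lemma \cite{AAV} states that
\[
\|OE-\Pi_{I\cup J}\|^2\le(1+\gamma/4)^{-1}\le1-\gamma/5 .
\]
Hence $1-EOE$ has the range of $\Pi_{I\cup J}$ as its kernel, and its remaining spectrum lies in $[\gamma/5,1]$.

For $1\le j\le s/2$, write $(EOE)^j$ as a product of $2j+1$ layers. In the $i$-th layer from the left, the factors with $x\le b-i+1$ can be commuted to the left and absorbed by $\Pi_I$. All other factors have $x\ge b-2j+1\ge a'$ and are absorbed by $\Pi_J$. Thus $\Pi_I(EOE)^j\Pi_J=\Pi_I\Pi_J$. With $p$ from \eqref{eq:cheb}, of degree $\lfloor s/2\rfloor$ and with $\beta=\gamma/5$, we conclude that
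\[
\|\Pi_I\Pi_J-\Pi_{I\cup J}\|\le\|p(1-EOE)-\Pi_{I\cup J}\|\le2e^{-(s-1)\sqrt{\gamma/5}}\le4e^{-s\sqrt\gamma/3}.
\]

\end{document}
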